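\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TTT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathsf T}
\newcommand{\e}{\epsilon}
\newcommand{\wT}{\widetilde T}
\newcommand{\Rlin}{R^{\textup{lin}}}
\newcommand{\Rosc}{R^{\textup{osc}}}
\let\del\partial
\let\div\relax
\DeclareMathOperator{\div}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of sharp and strong non-uniqueness\\ for the magneto-hydrodynamic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
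\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Nie and Ye: any two strong solutions of the magneto-hydrodynamic (MHD) system on $\TTT^3$ are joined by a weak solution in $L^p_tL^\infty_x\cap L^1_tC^{1-}_x$, $1\le p<2$, and no weak solution in $L^p_tL^\infty_x$ is unique in that class. In Els\"asser variables the error is a single matrix, and each step removes one of its nine entries with one shear flow. The only bound carried through the induction is the $L^1$ norm of this matrix. The proof uses no geometric lemma, no inverse divergence estimate in the iteration, and no local existence theory. It also joins arbitrary weak solutions, and it covers the ideal system without change.
\end{abstract}

\section{Introduction}
The magneto-hydrodynamic (MHD) system describes a conducting incompressible fluid together with the magnetic field that it carries. On $\TTT^3=\R^3/\ZZ^3$, the velocity $v$, the magnetic field $b$ and the pressure $P$ obey
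\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\del_t v-\nu\Delta v+\div(v\otimes v-b\otimes b)+\nabla P=0,\\
&\del_t b-\nu\Delta b+\div(b\otimes v-v\otimes b)=0,\\
&\div v=\div b=0.
\end{aligned}\right.
\end{equation}
We allow any $\nu\ge0$. The usual viscous and resistive system has $\nu=1$, and the ideal system has $\nu=0$. Our conventions are $(u\otimes w)_{mn}=u_mw_n$, $(\nabla u)_{mn}=\del_nu_m$ and $(\div M)_m=\sum_n\del_nM_{mn}$. Time ranges over a bounded interval $[0,\wT]$.

\begin{defn}\label{def}
Let $v_0,b_0\in L^2(\TTT^3)$ be divergence-free and of zero mean. A \emph{weak solution} of \eqref{mhd} with these data is a pair $(v,b)\in L^2([0,\wT]\times\TTT^3)$, divergence-free for a.e.\ $t$, such that
\begin{align*}
\int_0^{\wT}\!\!\int_{\TTT^3} v\cdot(\del_t+\nu\Delta)\phi+(v\otimes v-b\otimes b):\nabla\phi\dd x\dd t&=-\int_{\TTT^3}v_0\cdot\phi(0,x)\dd x,\\
\int_0^{\wT}\!\!\int_{\TTT^3} b\cdot(\del_t+\nu\Delta)\phi+(b\otimes v-v\otimes b):\nabla\phi\dd x\dd t&=-\int_{\TTT^3}b_0\cdot\phi(0,x)\dd x
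\end{align*}
whenever $\phi\in C_c^\infty([0,\wT)\times\TTT^3;\R^3)$ and $\div\phi=0$.
\end{defn}
Taking $\phi$ independent of $x$ shows that $v(t)$ and $b(t)$ have zero mean for a.e.\ $t$. For $\nu>0$, a weak solution is called \emph{Leray-Hopf} if it lies in $L^\infty_tL^2_x\cap L^2_tH^1_x$ and satisfies the energy inequality (see \cite{ST}). In particular, such a solution has
\begin{equation}\label{energy}
\|v(t)\|_{L^2}^2+\|b(t)\|_{L^2}^2\le\|v_0\|_{L^2}^2+\|b_0\|_{L^2}^2\quad\text{for a.e. }t.
\end{equation}

For the Navier-Stokes equations ($b=0$, $\nu>0$), weak solutions are unique in the Ladyzhenskaya-Prodi-Serrin classes, one endpoint of which is $L^2_tL^\infty_x$; see \cite{FJR,CL}. Convex integration, which De Lellis and Sz\'ekelyhidi \cite{DS} brought to fluid equations, yields results in the opposite direction. Buckmaster and Vicol \cite{BV} obtained non-uniqueness in $C_tL^2_x$. Buckmaster, Colombo and Vicol \cite{BCV} joined any two strong solutions by a weak one. Cheskidov and Luo \cite{CL} then reached $L^p_tL^\infty_x$ for every $p<2$.

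For the MHD system, Beekie, Buckmaster and Vicol \cite{BBV} introduced intermittent shear flows in the ideal case, and Li, Zeng and Zhang \cite{LZZ1} proved non-uniqueness with viscosity and resistivity. The range $L^p_tL^\infty_x$, $p<2$, is due to Nie and Ye \cite{NY} and to Li, Zeng and Zhang \cite{LZZ2}. It is sharp, since for $\nu=1$ uniqueness holds in $L^2_tL^\infty_x$ \cite[Proposition 1.3]{NY}. Both proofs alternate a gluing stage, which rests on local well-posedness and stability estimates, with a perturbation stage, which rests on two geometric lemmas and two inverse divergence operators. Both propagate Sobolev bounds along a super-exponential sequence of frequencies. More recently, Dai \cite{Dai} constructed non-unique solutions with instantaneous blowup. Miao, Nie and Ye \cite{MNY} adapted the mechanism of Coiculescu and Palasek \cite{CP} to reach the same endpoint, even in two dimensions, for specially constructed data. Their scheme solves a forced MHD system in Besov spaces at every step.

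This paper proves the results of \cite{NY} by a much more elementary argument. The first is \emph{strong} non-uniqueness in the terminology of \cite{CL}, which means that every solution in the class fails to be unique.

\begin{thm}[Sharp and strong non-uniqueness]\label{t:main0}
Let $1\le p<2$, and let a weak solution of \eqref{mhd} in $L^p_tL^\infty_x$ be given. Then infinitely many weak solutions in $L^p_tL^\infty_x$ have the same initial data. They can be chosen to have a non-zero magnetic field and to violate \eqref{energy}, so that none of them is Leray-Hopf.
\end{thm}

It is a consequence of the following main theorem. We write $L^1_tC^{1-}_x=\bigcap_{0<\alpha<1}L^1_tC^\alpha_x$.

\begin{thm}\label{t:main}
Let $0<T\le\wT/4$, and let $(v^{(1)},b^{(1)})$ and $(v^{(2)},b^{(2)})$ be weak solutions of \eqref{mhd} on $[0,\wT]$. There is a weak solution $(v,b)$, with the initial data of $(v^{(1)},b^{(1)})$, such that
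\begin{equation}\label{join}
(v,b)=(v^{(1)},b^{(1)})\ \text{ on }[0,2T],\qquad (v,b)=(v^{(2)},b^{(2)})\ \text{ on }[3T,\wT].
\end{equation}
It belongs to each of the spaces $L^p_tL^\infty_x$ $(1\le p<2)$ and $L^1_tC^\alpha_x$ $(0<\alpha<1)$ that contains both given solutions. In particular, if these are strong solutions in $C^0([0,\wT];H^3(\TTT^3))$, then
\[
(v,b)\in L^p_tL^\infty_x\cap L^1_tC^{1-}_x\quad\text{for all }1\le p<2 .
\]
\end{thm}

\begin{cor}\label{c:ideal}
Let $\nu=0$. Every smooth mean-free solution on $[0,\wT]$, for instance the zero solution, shares its initial data with infinitely many weak solutions in $L^1_tC^{1-}_x$.
\end{cor}

\begin{rem}
These statements contain Theorem 1.4, Theorem 1.6 and Corollary 1.7 of \cite{NY}, respectively. Theorem 1.6 there is Theorem \ref{t:main} for $\nu=1$, for $H^3$ solutions and for one fixed $p$. We do not recover the additional conclusions of \cite{LZZ2} on hyperdissipation and singular times, or the two-dimensional result of \cite{MNY}.
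\end{rem}

We end the introduction with the ideas of the proof and their sources. The analytic mechanism is known. We use shear flows concentrated on thin sheets \cite{BBV}, together with the temporal concentration and temporal corrector of Cheskidov and Luo \cite{CLt,CL}; these were already combined in \cite{NY}. Three choices make the proof short.
\begin{itemize}
\item[(1)] \emph{One entry of one matrix.} In the variables $z^\pm=v\pm b$ of Els\"asser \cite{E}, the two stresses merge into one matrix with no symmetry constraint, as in Faraco and Lindberg \cite{FL}. The nonlinearity $z^+\otimes z^-$ has two independent factors, so it can produce $f\,e_i\otimes e_j$ for $f$ of any sign. Modena and Sz\'ekelyhidi \cite{MS} factor the defect of the transport equation in the same way. This replaces both geometric lemmas. We add one wave at a time, in the spirit of \cite{N,DS}, so a step has no interactions between different directions.
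\item[(2)] \emph{An explicit new stress.} Both the shear flow and the oscillating part of its square are generated by potentials, a device used for plane waves in \cite{DS}. The second potential is a variant of the classical Airy stress function. As a result, the divergence is never inverted during the iteration.
\item[(3)] \emph{No regularity in the induction.} It is noted in \cite{CL} that gluing is not needed for non-uniqueness alone. We also give up smoothness of the approximate solutions. They lie in $L^2$ and their stresses in $L^1$, and smooth amplitudes come from density. This is why Theorem \ref{t:main0} needs no local existence theorem.
\end{itemize}
No result from the papers above is used in the proofs.

\section{Outline of the proof}
Let $L=\del_t-\nu\Delta$, and let $\PP$ be the Leray projector. For a matrix $M$ we write
\[
M^+=M,\qquad M^-=M^\TT,\qquad |M|=\sum_{m,n}|M_{mn}|.
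\]
Thus the $L^1$ norm of a matrix field is the sum of the $L^1$ norms of its nine entries. On scalars and vectors, the superscript $\pm$ is only a label.

Put $z^\pm=v\pm b$. Then $(z^+\otimes z^-)^\pm=(v\otimes v-b\otimes b)\pm(b\otimes v-v\otimes b)$. Adding and subtracting the equations in \eqref{mhd} therefore gives the case $R=0$ of the relaxed system
\begin{equation}\label{relax}
Lz^\pm+\PP\div(z^+\otimes z^--R)^\pm=0,\qquad\div z^\pm=0,\qquad z^\pm|_{t=0}=z^\pm_{\rm in}.
\end{equation}
Here $z^\pm_{\rm in}$ are the initial data of $v^{(1)}\pm b^{(1)}$. A \emph{solution} $(z,R)$ of \eqref{relax} consists of divergence-free fields $z^\pm\in L^2_{t,x}$ and a matrix field $R\in L^1_{t,x}$, called the \emph{stress}, such that
\begin{equation}\label{weak}
\int_0^{\wT}\!\!\int_{\TTT^3}z^\pm\cdot(\del_t+\nu\Delta)\phi+(z^+\otimes z^--R)^\pm:\nabla\phi\dd x\dd t=-\int_{\TTT^3}z^\pm_{\rm in}\cdot\phi(0,x)\dd x
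\end{equation}
for both signs and all $\phi$ as in Definition \ref{def}. For $R=0$ this is equivalent to that definition.

\subsection{Inductive procedure}
Let $Q=(2T,3T)\times\TTT^3$. Functions on $Q$ are extended by zero. For $0<\e<1$, set
\[
\|w\|_{X_\e}=\|w\|_{L^{2-\e}_tL^\infty_x}+\|w\|_{L^1_tC^{1-\e}_x}.
\]
If $\e'\le\e$, then $\|w\|_{X_\e}\le C\|w\|_{X_{\e'}}$, where $C$ depends only on $\wT$.

\begin{prop}\label{p:main}
Let $0<\e<1$ and $\delta_q>0$, and put $\delta_{q+1}=\frac9{10}\delta_q$. Suppose that $(z_q,R_q)$ solves \eqref{relax} and that
\begin{equation}\label{ind}
R_q=0\ \text{ outside }Q,\qquad\|R_q\|_{L^1_{t,x}}\le\delta_q.
\end{equation}
Then \eqref{relax} has a solution $(z_{q+1},R_{q+1})$ for which \eqref{ind} holds at level $q+1$, and for which $w^\pm=z^\pm_{q+1}-z^\pm_q$ satisfy
\begin{equation}\label{diff}
w^\pm\in C_c^\infty(Q),\qquad\|w^\pm\|_{L^2_{t,x}}\le2\delta_q^{1/2},\qquad\|w^\pm\|_{X_\e}\le\e.
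\end{equation}
\end{prop}
We first deduce the results of the introduction, and then prove the proposition in Sections \ref{s:pert}--\ref{s:ver}.

\subsection{Proof of Theorem \ref{t:main}}
As in \cite{BCV,NY}, we start from an interpolation of the two solutions. Let $\chi(t)$ be smooth, with $\chi=1$ for $t\le2T$ and $\chi=0$ for $t\ge3T$. Put
\[
\xi^\pm=v^{(1)}\pm b^{(1)},\quad\zeta^\pm=v^{(2)}\pm b^{(2)},\quad d^\pm=\xi^\pm-\zeta^\pm,\quad z_1^\pm=\chi\xi^\pm+(1-\chi)\zeta^\pm.
\]
Since $d^\pm$ are divergence-free and have zero mean, the matrix field
\[
B=\nabla\Delta^{-1}d^++(\nabla\Delta^{-1}d^-)^\TT\in L^2_{t,x}
\]
satisfies $\div B^\pm=d^\pm$. We also have
\[
\chi\,\xi^+\otimes\xi^-+(1-\chi)\,\zeta^+\otimes\zeta^-=z_1^+\otimes z_1^-+\chi(1-\chi)\,d^+\otimes d^-.
\]
Test the equations for $\xi$ with $\chi\phi$ and those for $\zeta$ with $(1-\chi)\phi$, and add. The result is \eqref{weak} for $z_1$, with the stress
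\[
R_1=\chi'B-\chi(1-\chi)\,d^+\otimes d^-\in L^1_{t,x}.
\]
Hence \eqref{ind} holds for $q=1$ with $\delta_1=1+\|R_1\|_{L^1_{t,x}}$.

Apply Proposition \ref{p:main} for $q=1,2,\dots$, with $\e=2^{-q}$ at step $q$. Since $\sum_q\delta_q^{1/2}<\infty$, the fields $z_q^\pm$ converge in $L^2_{t,x}$ to divergence-free fields $z^\pm$. Then $z_q^+\otimes z_q^--R_q\to z^+\otimes z^-$ in $L^1_{t,x}$, so $(z,0)$ satisfies \eqref{weak}. Thus
\[
v=\tfrac12(z^++z^-),\qquad b=\tfrac12(z^+-z^-)
\]
is a weak solution of \eqref{mhd} with the required data. It satisfies \eqref{join} because $z=z_1$ outside $Q$.

Fix $0<\e<1$. Every increment $z^\pm_{q+1}-z^\pm_q$ is smooth, and its $X_\e$ norm is at most $C2^{-q}$ once $2^{-q}\le\e$. So $z^\pm-z^\pm_1\in X_\e$. As $\e$ is arbitrary, $z^\pm-z^\pm_1$ lies in all the spaces named in the theorem. On the other hand, $z_1^\pm$ lies in each of them that contains both given solutions. The last assertion follows from $H^3(\TTT^3)\subset C^1(\TTT^3)$.\qed

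\subsection{Proofs of Theorem \ref{t:main0} and Corollary \ref{c:ideal}}
Let $(v^{(1)},b^{(1)})$ be the given solution. For the second solution we take the shear flows used in \cite{NY},
\[
v^{(2)}=Ke^{-4\pi^2\nu t}\sin(2\pi x_1)\,e_3,\qquad b^{(2)}=Ke^{-4\pi^2\nu t}\sin(2\pi x_1)\,e_2,\qquad K>0,
\]
for which the nonlinear terms in \eqref{mhd} vanish. Theorem \ref{t:main} with $T=\wT/4$ gives a weak solution $(v,b)$ with the given data. It lies in $L^p_tL^\infty_x$ in the setting of Theorem \ref{t:main0}, and in $L^1_tC^{1-}_x$ in that of Corollary \ref{c:ideal}. On $[3T,\wT]$ it has $b\ne0$ and
\[
\|v(t)\|_{L^2}^2+\|b(t)\|_{L^2}^2=K^2e^{-8\pi^2\nu t}.
\]
So different values of $K$ give different solutions, and \eqref{energy} fails for all large $K$.\qed

\section{Convex integration step: the perturbation and its estimates}\label{s:pert}
From now on, $z_q$, $R_q$, $\delta_q$ and $\e$ are as in Proposition \ref{p:main}.

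\subsection{Amplitudes}
Choose $(i,j)$ so that $(R_q)_{ij}$ has the largest $L^1_{t,x}$ norm among the nine entries of $R_q$. The case $i=j$ is allowed. Fix an index $k\in\{1,2,3\}\setminus\{i,j\}$. With $f=-(R_q)_{ij}$ we have
\[
\|R_q+f\,e_i\otimes e_j\|_{L^1_{t,x}}\le\tfrac89\delta_q<\delta_{q+1}.
\]
The function $f$ is the product of $|f|^{1/2}$ and $\operatorname{sgn}(f)|f|^{1/2}$, and each factor has norm at most $\delta_q^{1/2}$ in $L^2(Q)$. Approximate these factors in $L^2(Q)$ by $a^+,a^-\in C_c^\infty(Q)$. If the approximation is close enough, then
\begin{equation}\label{amp}
\|a^\pm\|_{L^2_{t,x}}<2\delta_q^{1/2},\qquad\|R_q+S\|_{L^1_{t,x}}<\delta_{q+1},\qquad\text{where } S=a^+a^-\,e_i\otimes e_j.
\end{equation}
The functions $a^\pm$ are now fixed. Our aim is to add $S$ to the stress, up to an arbitrarily small error.

\subsection{Parameters and profiles}
There are two parameters: a positive integer $\sigma$, and a positive integer multiple $\lambda$ of $\sigma^2$. Constants $C$ may depend on everything fixed so far, but not on $\sigma$ or $\lambda$. Constants $C_\sigma$ may also depend on $\sigma$, and $O_\sigma(\lambda^{-1})$ denotes a function bounded pointwise by $C_\sigma\lambda^{-1}$. For a number $E$ that depends on both parameters, we write
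\[
E=o(1)\qquad\text{if}\qquad\limsup_{\sigma\to\infty}\,\limsup_{\lambda\to\infty}|E|=0.
\]

Fix $\Phi\in C_c^\infty((0,1))$ with $\int(\Phi'')^2=1$. For $\ell\ge1$, let $\Phi_\ell$ be the $\ell$-periodic function on $\R$ that equals $\ell^{1/2}\Phi$ on $[0,\ell]$. Then
\begin{equation}\label{mean}
\frac1\ell\int_0^\ell|\Phi_\ell^{(n)}|^r=\ell^{\frac r2-1}\int_0^1|\Phi^{(n)}|^r\qquad(n\ge0,\ r\ge1).
\end{equation}
We take both the spatial and the temporal profile from this family:
\[
\Psi=\Phi_{\sigma^2},\qquad g(t)=\Phi''_{\lambda^2/\sigma}(\lambda^2t).
\]
They have periods $\sigma^2$ and $1/\sigma$, respectively. By \eqref{mean}, both $(\Psi'')^2$ and $g^2$ have mean one. Hence there are a $\sigma^2$-periodic function $\Theta$, independent of $\lambda$, and a $1/\sigma$-periodic function $h$ with $h(0)=0$, such that
\begin{equation}\label{prim}
\Theta''=(\Psi'')^2-1,\qquad h'=g^2-1,\qquad|h|\le\sigma^{-1}.
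\end{equation}
The last bound holds because, for $0\le t\le1/\sigma$, both $\int_0^tg^2$ and $t$ lie in $[0,1/\sigma]$.

Below, $\Psi$, $\Theta$ and their derivatives are always evaluated at $\lambda x_k$. This gives functions on $\TTT^3$, since $\sigma^2$ divides $\lambda$. Let $\omega=|\Psi|+|\Psi'|+|\Psi''|+|\Psi'''|$. From \eqref{mean} we read off
\begin{equation}\label{prof}
\|\omega\|_{L^1_x}\le C\sigma^{-1},\qquad\|g\|_{L^r_t}\le C(\lambda^2/\sigma)^{\frac12-\frac1r}\quad(1\le r\le2),\qquad\|g'\|_{L^1_t}\le C\lambda\sigma^{1/2}.
\end{equation}

\subsection{Constructing the perturbation}
For a scalar function $F$ and $m\in\{i,j\}$, the vector field $D_mF=\del_kF\,e_m-\del_mF\,e_k$ is divergence-free. Define
\[
F^\pm=\lambda^{-2}g\,a^\pm\Psi,\qquad A=D_iF^+\otimes e_k+e_k\otimes D_jF^-.
\]
The \emph{principal part} of the perturbation is $u^\pm=\div A^\pm$. Since $\div D_iF^+=\div D_jF^-=0$, we have
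\[
u^+=\del_kD_iF^+,\qquad u^-=\del_kD_jF^-,
\]
so $u^\pm$ are divergence-free. The \emph{temporal corrector} is $y^\pm=-h\,\PP\div S^\pm$. We set
\begin{equation}\label{w}
w^\pm=u^\pm+y^\pm=\PP\div(A-hS)^\pm,\qquad z_{q+1}^\pm=z_q^\pm+w^\pm.
\end{equation}
The fields $w^\pm$ are divergence-free. They belong to $C_c^\infty(Q)$ because $\PP$ acts only in $x$ and preserves smoothness.

The Leibniz rule gives the pointwise bounds
\begin{equation}\label{A}
|\nabla A|\le C|g|\,\omega,\qquad|\nabla^2A|\le C\lambda|g|\,\omega,\qquad|\del_tA|\le C\lambda^{-1}(|g|+|g'|)\,\omega.
\end{equation}
In a second spatial derivative of $F^\pm$, the factor $\lambda^{-2}$ is fully compensated only when both derivatives are $\del_k$ and both fall on $\Psi$. As $k\notin\{i,j\}$, it follows that
\begin{equation}\label{u}
u^+=g\big(a^+\Psi''e_i+O_\sigma(\lambda^{-1})\big),\qquad u^-=g\big(a^-\Psi''e_j+O_\sigma(\lambda^{-1})\big).
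\end{equation}

\subsection{Estimates for the perturbation}
\begin{prop}\label{p:w}
We have $\|y^\pm\|_{L^\infty_tC^1_x}=o(1)$ and $\|u^\pm\|_{X_\e}=o(1)$. Moreover,
\[
\|w^\pm\|_{X_\e}=o(1),\qquad\|w^\pm\|_{L^2_{t,x}}\le\|a^\pm\|_{L^2_{t,x}}+o(1).
\]
\end{prop}
\begin{proof}
The fields $\PP\div S^\pm$ are smooth and do not depend on the parameters. So \eqref{prim} gives $\|y^\pm\|_{L^\infty_tC^1_x}\le C\sigma^{-1}$.

By \eqref{A}, $|u^\pm|\le C_\sigma|g|$ and $|\nabla u^\pm|\le C_\sigma\lambda|g|$. Hence $\|u^\pm(t)\|_{C^{1-\e}_x}\le C_\sigma\lambda^{1-\e}|g(t)|$, and \eqref{prof} yields
\[
\|u^\pm\|_{X_\e}\le C_\sigma\big(\|g\|_{L^{2-\e}_t}+\lambda^{1-\e}\|g\|_{L^1_t}\big)\le C_\sigma\big(\lambda^{-\frac{\e}{2-\e}}+\lambda^{-\e}\big)=o(1).
\]
These two estimates give $\|w^\pm\|_{X_\e}=o(1)$.

By \eqref{u} and the bound on $y^\pm$, together with $\|g\|_{L^2_t}\le C$, we have
\[
\|w^\pm\|_{L^2_{t,x}}\le\|g\,a^\pm\Psi''\|_{L^2_{t,x}}+o(1).
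\]
According to \eqref{prim}, $g^2(\Psi'')^2=1+h'+g^2\Theta''$. Multiply this by $\rho=(a^\pm)^2\in C_c^\infty(Q)$ and integrate by parts in $t$ and in $x_k$:
\[
\|g\,a^\pm\Psi''\|^2_{L^2_{t,x}}=\int_Q\big(\rho-h\,\del_t\rho-\lambda^{-1}g^2\Theta'\,\del_k\rho\big)\dd x\dd t\le\|a^\pm\|_{L^2_{t,x}}^2+C\sigma^{-1}+C_\sigma\lambda^{-1}.\qedhere
\]
\end{proof}

\section{Convex integration step: the new stress and its estimates}\label{s:stress}
By \eqref{u} and \eqref{prim}, the leading part of $u^+\otimes u^-$ is $S+h'S+g^2\Theta''S$. The first term is the one we want, and $\del_ty^\pm$ cancels the contribution of the second. To remove the third, put $G=\lambda^{-2}g^2a^+a^-\Theta$ and
\[
N=\del_k^2G\;e_i\otimes e_j-\del_j\del_kG\;e_i\otimes e_k-\del_i\del_kG\;e_k\otimes e_j+\del_i\del_jG\;e_k\otimes e_k.
\]
In $\div N$ the first two terms cancel each other, and so do the last two. Transposing $N$ only exchanges $i$ and $j$ in this formula. Expanding the derivatives as in \eqref{u}, we thus obtain
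\begin{equation}\label{N}
\div N^\pm=0,\qquad N=g^2\big(\Theta''S+O_\sigma(\lambda^{-1})\big).
\end{equation}
Now define
\begin{equation}\label{Rnew}
R_{q+1}=R_q+L(A-hS)-N+z_{q+1}^+\otimes z_{q+1}^--z_q^+\otimes z_q^-.
\end{equation}
This stress is integrable and vanishes outside $Q$. By \eqref{w} and \eqref{N}, the smooth fields $w^\pm$ satisfy $Lw^\pm=\PP\div\big(L(A-hS)-N\big)^\pm$, and they vanish near $t=0$. Adding the weak form of this identity to \eqref{weak} for $(z_q,R_q)$ shows that $(z_{q+1},R_{q+1})$ solves \eqref{relax}.

Since $L(hS)=(g^2-1)S+hLS$, we can rewrite \eqref{Rnew} as
\begin{equation}\label{split}
R_{q+1}=R_q+S+\underbrace{LA-hLS+z_q^+\otimes w^-+w^+\otimes z_q^-}_{\Rlin}+\underbrace{w^+\otimes w^--N-g^2S}_{\Rosc}.
\end{equation}

\subsection{Estimate for the linear error}
\begin{prop}\label{p:lin}
$\|\Rlin\|_{L^1_{t,x}}=o(1)$.
\end{prop}
\begin{proof}
By \eqref{A} and \eqref{prof}, the time derivative and the dissipation each cost $\sigma^{1/2}$, while the spatial concentration gains $\sigma^{-1}$:
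\[
\|LA\|_{L^1_{t,x}}\le C\big(\lambda^{-1}\|g'\|_{L^1_t}+\lambda\|g\|_{L^1_t}\big)\|\omega\|_{L^1_x}\le C\sigma^{-1/2}.
\]
Next, $\|hLS\|_{L^1_{t,x}}\le C\sigma^{-1}$ by \eqref{prim}. Finally, for any $K>0$,
\[
\int_Q|z_q^\mp|\,|w^\pm|\dd x\dd t\le K\|w^\pm\|_{L^1_{t,x}}+\big\|z_q^\mp\mathbf 1_{\{|z_q^\mp|>K\}}\big\|_{L^2_{t,x}}\|w^\pm\|_{L^2_{t,x}}.
\]
By Proposition \ref{p:w}, the iterated upper limit of the left-hand side is at most
\[
\big\|z_q^\mp\mathbf 1_{\{|z_q^\mp|>K\}}\big\|_{L^2_{t,x}}\|a^\pm\|_{L^2_{t,x}}.
\]
This tends to zero as $K\to\infty$, because $z_q^\mp\in L^2_{t,x}$.
\end{proof}

\subsection{Estimate for the oscillation error}
\begin{prop}\label{p:osc}
$\|\Rosc\|_{L^1_{t,x}}=o(1)$.
\end{prop}
\begin{proof}
By \eqref{u}, \eqref{N} and \eqref{prim},
\[
u^+\otimes u^--N-g^2S=g^2\Big(\big((\Psi'')^2-\Theta''-1\big)S+O_\sigma(\lambda^{-1})\Big)=g^2\,O_\sigma(\lambda^{-1}).
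\]
The $L^1_{t,x}$ norm of this is at most $C_\sigma\lambda^{-1}$. What remains of $\Rosc$ is $u^+\otimes y^-+y^+\otimes w^-$. By Proposition \ref{p:w}, each of these two products has one factor that is $o(1)$ in $L^\infty_{t,x}$ and one that is $o(1)$ in $L^1_{t,x}$.
\end{proof}

\section{Verification of the inductive estimates at level $q+1$}\label{s:ver}
We have seen that $(z_{q+1},R_{q+1})$ solves \eqref{relax}, that $R_{q+1}=0$ outside $Q$, and that $w^\pm\in C_c^\infty(Q)$. By \eqref{split} and Propositions \ref{p:w}, \ref{p:lin} and \ref{p:osc},
\begin{gather*}
\|R_{q+1}\|_{L^1_{t,x}}\le\|R_q+S\|_{L^1_{t,x}}+o(1),\\
\|w^\pm\|_{L^2_{t,x}}\le\|a^\pm\|_{L^2_{t,x}}+o(1),\qquad\|w^\pm\|_{X_\e}=o(1).
\end{gather*}
The inequalities in \eqref{amp} are strict. Choosing first $\sigma$ and then $\lambda$ large enough, we therefore obtain $\|R_{q+1}\|_{L^1_{t,x}}\le\delta_{q+1}$ and \eqref{diff}. This proves Proposition \ref{p:main}.\qed

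\end{document}
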